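\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}

\def\U{{\mathscr U}}
\def\V{{\mathcal V}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Gm{{\mathbb G}_m}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Aff}{Aff}

\title{Laws of pseudofinite groups and connected unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lazard's correspondence allows one to extend scalars in a finite $p$-group of class less than $p$. We show that, as far as laws are concerned, no restriction on the class is needed: every finite $p$-group has exactly the same laws as some connected unipotent algebraic group over $\F_p$. For instance, the largest finite $d$-generated group of exponent $p^e$ embeds in a connected unipotent group of exponent $p^e$. We deduce that the alternative between amenability and free subgroups for $\aleph_0$-saturated pseudofinite groups is equivalent to a statement about connected unipotent groups. We do not decide this alternative. We also give negative answers to two questions of Ould Houcine and Point, on amenable and on linear pseudofinite groups.
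\end{abstract}
\maketitle

\section{Introduction}

A group is \textit{pseudofinite} when it satisfies all the first-order sentences which hold in every finite group. More generally, it is \textit{pseudo-$\mathcal C$} when it satisfies all those which hold throughout a class $\mathcal C$. An $\aleph_0$-saturated group without nonabelian free subgroups satisfies a nontrivial law. The search for alternatives in pseudofinite groups is therefore mainly a study of the finite groups satisfying a given law.

By the theorem of J. Tits \cite{T}, a linear group without nonabelian free subgroups is amenable. A. Ould Houcine and F. Point \cite{OP} proved analogues for several classes of pseudofinite groups. They also showed that the general statement, for $\aleph_0$-saturated pseudofinite groups, is equivalent to the amenability of all finitely generated residually finite groups satisfying a law. This is a question of Y. de Cornulier and A. Mann \cite[Question 14]{CM}. Since then, F. Fumagalli, F. Leinen and O. Puglisi \cite{FLP} have bounded the nonsoluble length of a finite group in terms of a law, and Leinen and Puglisi \cite{LP} have done the same for the Fitting height. The remaining difficulty lies in the finite $p$-groups.

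A $p$-group of class less than $p$ comes from a Lie ring, by M. Lazard's correspondence \cite{L}. Extending scalars then places it in a connected algebraic group, where generic points and dimension are available. The envelopes of M. Nori \cite{No} play a similar role for linear groups whose degree is small compared to $p$. When $p$ is fixed and the class grows, neither construction applies. One can still embed a $p$-group in a unitriangular group, but its laws are lost in general.

Our main result is that the laws can always be kept (Theorem \ref{main}). \textit{For every finite $p$-group $P$ there is a connected unipotent group $U$ over $\F_p$ such that $P$ is a section of $U(\F_p)$ and such that, for every nonzero commutative $\F_p$-algebra $B$, the groups $U(B)$ and $P$ have the same laws.} Moreover $U$ carries a contracting action of the multiplicative group, a substitute in characteristic $p$ for the maps $x\mapsto tx$ of a Lie algebra. Thus every variety generated by finite $p$-groups is generated by connected algebraic groups. This applies in particular to the varieties occurring in the restricted Burnside problem (Corollary \ref{burnside}).

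It follows that the alternative for pseudofinite groups needs to be tested only on groups of points of connected unipotent groups (Theorem \ref{equiv}, Proposition \ref{onep}). This falls short of our initial aim. It is a reduction, and the question of de Cornulier and Mann is not answered here. Nor is G. Sabbagh's question whether an infinite finitely generated group can be pseudofinite.

We do settle two other questions of \cite{OP}. An amenable pseudofinite group need not be uniformly amenable (Proposition \ref{amen}). A pseudofinite subgroup of $GL_3(\mathbb C)$ need not be pseudo-(finite and linear of degree $n$) for any $n$ (Proposition \ref{linear}).

The main proof lets a Singer cycle act on a relatively free group of large rank, and then passes to an ultraproduct in which this automorphism gives rise to a torus. The eigenvalues of a Singer cycle on a $p$-group were exploited by G. Higman \cite{H}. The control of weights through their $p$-adic digits is familiar from the comparison of finite and algebraic groups by E. Cline, B. Parshall, L. Scott and W. van der Kallen \cite{CPSK}. We are not aware of an earlier use of these ideas to construct algebraic groups with prescribed laws.

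Section 2 collects background and a lemma on gradings. The main theorem is proved in Section 3 and applied to amenability in Section 4. Section 5 contains the two examples.

\section{Generalities}

We refer to \cite{N} for varieties of groups.

\begin{notation}
We write $\var(G)$ for the variety generated by $G$, and $F_r(\V)$ for the free group of rank $r$ of a variety $\V$. Ultrafilters are nonprincipal. Amenability always refers to the abstract group.
\end{notation}

Let $P$ be a nontrivial finite $p$-group and $\V=\var(P)$. Then $F_r(\V)$ embeds in a finite power of $P$, so it is a finite $p$-group. Its Frattini quotient is $\F_p^r$, since $\V$ contains the cyclic group of order $p$. For $d\leq r$, the group $F_d(\V)$ is a retract of $F_r(\V)$. By a theorem of S. Oates and M. Powell \cite{OaP}, finitely many laws suffice to define $\V$.

Algebraic groups are linear and smooth. An algebraic group $U$ over a field $k$ \textit{satisfies} a word $w$ if $w$ is a law of $U(\bar k)$. The powers of $U$ are geometrically reduced, so the word map is then the constant morphism. Hence $w$ is a law of $U(B)$ for every commutative $k$-algebra $B$.

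\begin{definition}
We say that $U$ \textit{has dilations} if there is an action $(s,u)\mapsto\delta_s(u)$ of $\Gm$ by automorphisms which extends to a morphism $\mathbb A^1\times U\to U$ with $\delta_0(u)=1$ for all $u$.
\end{definition}

Such a group is connected, because the curve $s\mapsto\delta_s(u)$ joins $1$ to $u$. A finite-dimensional graded algebra $R=\bigoplus_{j\geq0}R_j$ with $R_0=k$ gives an example. Let $J=\bigoplus_{j>0}R_j$ and let $\delta_s$ be multiplication by $s^j$ on $R_j$. Then $1+J$ is a unipotent group with dilations. So is any closed subgroup $U$ for which $U-1\subseteq J$ is defined by polynomials that are homogeneous for this action.

\begin{lemma}\label{grading}
Let $K$ be an algebraically closed field and $R=K\oplus J$ a finite-dimensional $K$-algebra, where $J$ is a nilpotent ideal. Let $\theta$ be a diagonalizable automorphism of $R$. Assume that no nonempty product of eigenvalues of $\theta$ on $J$, with repetitions allowed, is equal to $1$. Then $R$ has a grading with $R_0=K$ and $J=\bigoplus_{j>0}R_j$ for which every $\theta$-stable Zariski closed subset of $J$ is defined by homogeneous polynomials.
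\end{lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_l$ be the eigenvalues of $\theta$ on $J$, and $X$ the subgroup of $K^\times$ which they generate. No nonempty product of the $\mu_i$ is a root of unity, since a power of it would be $1$. So $0$ is not in the convex hull of their images in $X\otimes\mathbb Q$. By separation, and after clearing denominators, there is a homomorphism $\nu:X\to\Z$ with $\nu(\mu_i)>0$ for all $i$. Give the $\mu$-eigenspace of $\theta$ the degree $\nu(\mu)$. As $\theta$ is an automorphism and $\nu$ a homomorphism, this is an algebra grading.

Choose coordinates on $J$ dual to a basis of eigenvectors. Each monomial in these coordinates is an eigenvector of $f\mapsto f\circ\theta$, with some eigenvalue $\mu\in X$, and it is homogeneous of degree $\nu(\mu)$. Hence every eigenvector of this operator is homogeneous. The ideal of a $\theta$-stable closed set is stable under the operator, so it is spanned by eigenvectors.
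\end{proof}

We end the section with two known results, which are not needed in Section 3.

\begin{theorem}[{\cite[Theorem 5.1]{OP}}]\label{OPthm}
The following are equivalent.
\begin{enumerate}
\item An $\aleph_0$-saturated pseudofinite group without nonabelian free subgroups is amenable.
\item A finitely generated residually finite group which satisfies a nontrivial law is amenable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{length}
Let $w$ be a nontrivial word of length $\ell$.
\begin{enumerate}
\item {\rm \cite{J}} Only finitely many nonabelian finite simple groups satisfy $w$.
\item {\rm \cite{FLP}} A finite group satisfying $w$ has a normal series in which fewer than $\ell$ factors are direct products of nonabelian simple groups and the other factors are soluble.
\item {\rm \cite[Theorem A]{LP}} A finite soluble group satisfying $w$ has Fitting height less than $5\ell$.
\end{enumerate}
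\end{theorem}

\section{Finite $p$-groups, connected groups}

\begin{theorem}\label{main}
Let $P$ be a finite $p$-group, $\V=\var(P)$ and $d\geq1$. There is a connected unipotent group $U$ over $\F_p$, with dilations, such that
\begin{enumerate}
\item $F_d(\V)$ embeds in $U(\F_p)$, and $P$ is a section of $U(\F_p)$;
\item $\var(U(B))=\V$ for every nonzero commutative $\F_p$-algebra $B$.
\end{enumerate}
\end{theorem}

For a cyclic group of order $p^e$ one can take a power of the group of Witt vectors of length $e$. In general $U$ has the same exponent, class and derived length as $P$. We give some consequences before turning to the proof.

\begin{corollary}\label{burnside}
The largest finite $d$-generated group of exponent $p^e$ embeds in $U(\F_p)$ for a connected unipotent group $U$ of exponent $p^e$.
\end{corollary}

\begin{proof}
This group $P$ exists by E. Zelmanov's theorem \cite{Z1,Z2}. The group $F_d(\var(P))$ is finite, $d$-generated and of exponent $p^e$, and it maps onto $P$. So it is isomorphic to $P$.
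\end{proof}

\begin{corollary}
Let $G$ be a nontrivial finite group. Then $\var(G)$ is generated by a connected algebraic group over an algebraically closed field if and only if $G$ has prime power order.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{main}. Conversely, a connected algebraic group of finite exponent contains no nontrivial torus, so it is unipotent. If it is nontrivial, the characteristic is a prime $p$ and the exponent is a power of $p$.
\end{proof}

\begin{corollary}\label{pseudo}
Every variety generated by finite $p$-groups is generated by connected unipotent groups over $\F_p$. Every pseudo-(finite $p$-group) has the same laws as an ultraproduct of groups $U_i(\F_p)$, where each $U_i$ is connected unipotent. The same holds with $U_i(\bar\F_p)$ in place of $U_i(\F_p)$.
\end{corollary}

\begin{proof}
Replace each generating group, or each factor of an ultraproduct, by the group given by Theorem \ref{main}. A law holds in an ultraproduct if and only if it holds in almost all factors.
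\end{proof}

We now prepare the proof of Theorem \ref{main}. We may assume that $P\neq1$ and, after increasing $d$, that $P$ is $d$-generated. Put $k=\bar\F_p$ and $F_r=F_r(\V)$, and regard $F_d$ as a subgroup of $F_r$ for $r\geq d$.

\begin{notation}
For $r\geq1$ let $q=p^r$, and fix a generator $\zeta=\zeta_r$ of $\F_q^\times\subseteq k^\times$. The \textit{weight} of a nonempty tuple $\bar\imath=(i_1,\dots,i_m)$ of elements of $\Z/r\Z$ is
$$
\omega(\bar\imath)=p^{i_1}+\dots+p^{i_m}\in\Z/(q-1)\Z .
$$
\end{notation}

The next lemma says that a short tuple is almost determined by its weight. The point is that the bound does not depend on $r$.

\begin{lemma}\label{digits}
Let $1\leq n<r$.
\begin{enumerate}
\item A nonempty tuple of length at most $n$ has nonzero weight.
\item If $a$ is the weight of such a tuple, there is $S(a)\subseteq\Z/r\Z$, with $|S(a)|\leq n^2$, which contains every entry of every tuple of length at most $n$ and weight $a$.
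\end{enumerate}
\end{lemma}

\begin{proof}
Take a nonempty tuple of length at most $n$ and weight $a$. As long as some $i\in\Z/r\Z$ occurs at least $p$ times, replace $p$ occurrences of $i$ by one occurrence of $i+1$. This preserves the weight and shortens the tuple, so the process stops after at most $n-1$ steps.

Let $c_i$, for $0\leq i<r$, be the multiplicity of $i$ at the end. Then $0\leq c_i\leq p-1$ and $1\leq\sum c_i\leq n<r$. So some $c_i$ is nonzero and some $c_i$ is zero, whence
$$
0<\sum_{i=0}^{r-1}c_ip^i<q-1 .
$$
This proves (1). It also shows that the $c_i$ are the digits of the least positive representative of $a$, so they depend only on $a$. Each original entry has been raised by $1$ at most $n-1$ times, and ends at a position $i$ with $c_i\neq0$. We can therefore take
$$
S(a)=\{\,i-l : c_i\neq0,\ 0\leq l<n\,\}.\qedhere
$$
\end{proof}

\begin{lemma}\label{singer}
The group $F_r$ has an automorphism $\tau_r$ of order prime to $p$ which acts on $F_r/\Phi(F_r)$, identified with the additive group of $\F_q$, as multiplication by $\zeta$.
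\end{lemma}

\begin{proof}
Since $F_r$ is relatively free, multiplication by $\zeta$ lifts to an endomorphism $\alpha$ of $F_r$. It is surjective modulo the Frattini subgroup, so it is an automorphism. The $p$-part of $\alpha$ induces a $p$-element of the cyclic group $\F_q^\times$, hence the identity. Let $\tau_r$ be the $p'$-part of $\alpha$.
\end{proof}

The augmentation ideal of $kF_d$ is nilpotent. From now on we fix $n\geq1$ such that its $(n+1)$-st power is zero.

\begin{proposition}\label{bounded}
There is an integer $D$ with the following property. For every $r>\max(n,d)$ there are a $k$-algebra $R_r=k\oplus J_r$ of dimension at most $D$, where $J_r$ is an ideal with $J_r^{n+1}=0$, a diagonalizable automorphism $\theta_r$ of $R_r$, and a homomorphism $\rho_r:F_r\to1+J_r$, such that
\begin{enumerate}
\item $\rho_r$ is injective on $F_d$;
\item $\theta_r\circ\rho_r=\rho_r\circ\tau_r$;
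\item each eigenvalue of $\theta_r$ on $J_r$ is $\zeta^{\omega(\bar\imath)}$ for a nonempty tuple $\bar\imath$ of length at most $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I$ be the augmentation ideal of $kF_r$ and $A=kF_r/I^{n+1}$. The retraction $F_r\to F_d$ induces a homomorphism $A\to kF_d$, by the choice of $n$. Hence $g-1\neq0$ in $A$ for every $g\in F_d\setminus\{1\}$.

The automorphism $\tau_r$ acts on $A$, and it is diagonalizable because its order is prime to $p$. On
$$
I/I^2\cong k\otimes_{\F_p}F_r/\Phi(F_r)\cong k\otimes_{\F_p}\F_q
$$
its eigenvalues are the Galois conjugates $\zeta^{p^i}$, $i\in\Z/r\Z$, of $\zeta$. Lift a basis of eigenvectors of $I/I^2$ to eigenvectors $e_i\in I/I^{n+1}$, with $\tau_r(e_i)=\zeta^{p^i}e_i$. Then $I/I^{n+1}$ is spanned by the monomials
$$
e_{\bar\imath}=e_{i_1}\cdots e_{i_m},\qquad 1\leq m\leq n,
$$
and $\tau_r(e_{\bar\imath})=\zeta^{\omega(\bar\imath)}e_{\bar\imath}$.

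For each $g\in F_d\setminus\{1\}$ choose a weight $a_g$ such that $g-1$ has a nonzero component in the $\zeta^{a_g}$-eigenspace of $A$. With the notation of Lemma \ref{digits}, put
$$
S=\bigcup_{g\in F_d\setminus\{1\}}S(a_g),\qquad\text{so that}\qquad |S|\leq n^2|F_d| .
$$
Let $\mathfrak a$ be the ideal of $A$ generated by the $e_i$ with $i\notin S$. It is $\tau_r$-stable, and it is spanned by the monomials $e_{\bar\imath}$ of length at most $n$ having an entry outside $S$. By Lemma \ref{digits}(2), none of these has weight $a_g$. Since $\zeta$ has order $q-1$, distinct weights give distinct eigenvalues. So every element of $\mathfrak a$ has zero component in the $\zeta^{a_g}$-eigenspace, and $g-1\notin\mathfrak a$.

Take $R_r=A/\mathfrak a$. Let $J_r$ be the image of $I$, let $\theta_r$ be induced by $\tau_r$, and let $\rho_r$ be the natural map. Properties (1), (2) and (3) hold. Finally $R_r$ is spanned by $1$ and the monomials of length at most $n$ in the $e_i$ with $i\in S$. So we can take $D=\sum_{j=0}^n(n^2|F_d|)^j$.
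\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\U$ be an ultrafilter on the integers $r>\max(n,d)$. Let $K$ be the ultrapower of $k$, an algebraically closed field. Let $F$, $\tau$, $R$, $J$, $\theta$ and $\rho$ be the ultraproducts of the $F_r$, $\tau_r$, $R_r$, $J_r$, $\theta_r$ and $\rho_r$.

As $D$ does not depend on $r$, the $K$-algebra $R=K\oplus J$ is finite-dimensional, $J$ is a nilpotent ideal and $\theta$ is diagonalizable. The group $F$ lies in $\V$ and contains $F_d$ diagonally. The homomorphism $\rho:F\to1+J$ is injective on $F_d$, and $\theta\circ\rho=\rho\circ\tau$.

Let $H$ be the Zariski closure of $\rho(F)$ in $1+J$. It is a closed subgroup, and it is $\theta$-stable because $\rho(F)$ is. Every law of $P$ holds on $\rho(F)$, and so holds on $H$ by density. Thus $H\in\V$, and $H$ contains a copy of $F_d$.

We show that $H$ has dilations. Consider a product of $j\geq1$ eigenvalues of $\theta$ on $J$. By Proposition \ref{bounded}(3), it is represented by a sequence $(\zeta_r^{\omega(\bar\imath_r)})_r$, where $\bar\imath_r$ is a nonempty tuple of length at most $jn$. By Lemma \ref{digits}(1), all the terms with $r>jn$ are different from $1$. So the product is different from $1$, and Lemma \ref{grading} applies. It gives a grading of $R$ for which $H-1$ is defined by homogeneous polynomials.

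It remains to descend to $\F_p$. Fix the dimensions of the graded pieces of $R$, and the number and the degrees of a finite system of homogeneous equations for $H-1$. Fix also a finite basis of laws for $\V$. Consider the following assertion:
\begin{quote}
there are a graded algebra with these dimensions and homogeneous equations of these degrees whose zero set, translated by $1$, is a group satisfying these laws and containing a copy of $F_d$.
\end{quote}
This is a first-order sentence in the language of fields. It holds in $K$, hence in $k$. We obtain a unipotent group $H_0$ over $k$, with dilations, such that $H_0(k)\in\V$ and $F_d$ embeds in $H_0(k)$.

Choose a finite field $k_0$ over which $H_0$, its dilations and the points of this copy of $F_d$ are defined. Let $U$ be the Weil restriction of $H_0$ from $k_0$ to $\F_p$. Over $k$, it is the direct product of the Galois conjugates of $H_0$, and the group of $k$-points of each conjugate is abstractly isomorphic to $H_0(k)$. So $U$ is connected and unipotent, and it satisfies the laws of $P$. The dilations of the factors, with a common parameter $s$, are defined over $\F_p$.

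Now $U(\F_p)=H_0(k_0)$ contains $F_d$, which maps onto $P$. This gives (1). For a nonzero commutative $\F_p$-algebra $B$, the group $U(B)$ lies in $\V$, as observed in Section 2, and it contains $U(\F_p)$. This gives (2). \qed

\begin{remark}
Taking $B=\F_p[\varepsilon]/(\varepsilon^2)$ shows that $\mathrm{Lie}(U)\rtimes U$ also satisfies the laws of $P$. Taking for $B$ a pseudofinite field of characteristic $p$ shows that $\var(P)$ is generated by a pseudofinite group definable in that field.
\end{remark}

Theorem \ref{main} embeds the relatively free groups, but it realizes $P$ itself only as a section.

\begin{question}
Does every finite $p$-group embed in a connected unipotent group with the same laws?
\end{question}

\section{Unipotent groups, amenability}

We can now add a geometric condition to Theorem \ref{OPthm}. We use freely that amenability is a local property, preserved by subgroups, quotients and extensions. In particular, all the groups of a variety $\V$ are amenable as soon as the groups $F_d(\V)$ are.

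\begin{theorem}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item An $\aleph_0$-saturated pseudofinite group without nonabelian free subgroups is amenable.
\item Let $w$ be a nontrivial word and $(p_i)_{i\in\mathbb N}$ a sequence of primes. For each $i$, let $U_i$ be a connected unipotent group over $\F_{p_i}$ which has dilations and satisfies $w$. Then $\prod_iU_i(\F_{p_i})$ is amenable.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The finitely generated subgroups of the product are residually finite and satisfy $w$. They are amenable by Theorem \ref{OPthm}.

$(2)\Rightarrow(1)$. Fix a nontrivial word $w$ of length $\ell$. Let $(P_i)$ list the groups of prime power order satisfying $w$, and let $\mathcal N$ be the variety which they generate. It contains every finite nilpotent group satisfying $w$. For each $d$, the group $F_d(\mathcal N)$ embeds in $\prod_iF_d(\var(P_i))$. By Theorem \ref{main}, it then embeds in a product as in (2). So all the groups in $\mathcal N$ are amenable.

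Let $\mathcal S$ be the variety generated by the nonabelian finite simple groups satisfying $w$. By Theorem \ref{length}(1) it is generated by a finite group, so it is locally finite. By parts (2) and (3) of the same theorem, a finite group satisfying $w$ has a normal series of length at most $5\ell^2$ whose factors lie in $\mathcal N$ or in $\mathcal S$. It therefore belongs to the product variety $(\mathcal N\mathcal S)^{5\ell^2}$, all of whose members are amenable. This variety then contains every residually finite group satisfying $w$, and we conclude by Theorem \ref{OPthm}.
\end{proof}

For a single prime, Theorem \ref{length} is not needed, and the word can be kept fixed.

\begin{proposition}\label{onep}
Let $p$ be a prime and $w$ a word. The following are equivalent.
\begin{enumerate}
\item Every finitely generated residually-$p$ group satisfying $w$ is amenable.
\item Every ultraproduct of groups $U_i(K_i)$ is amenable, where $K_i$ is a field of characteristic $p$ and $U_i$ is a connected unipotent group over $K_i$ satisfying $w$.
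\item The same holds when $K_i=\F_p$ and the $U_i$ have dilations.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\V$ be the variety generated by the finite $p$-groups satisfying $w$. The groups $F_d(\V)$ are residually-$p$, and $\V$ contains every residually-$p$ group satisfying $w$. So (1) says that all the groups in $\V$ are amenable.

$(1)\Rightarrow(2)$. The finitely generated subgroups of $U_i(K_i)$ are finite $p$-groups. So $U_i(K_i)$ lies in $\V$, and so does the ultraproduct.

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. List the finite $p$-groups satisfying $w$, and let $P_i$ be the direct product of the first $i$ of them. The kernels of the maps $F_d(\V)\to F_d(\var(P_i))$ decrease and have trivial intersection. So $F_d(\V)$ embeds in an ultraproduct of the groups $F_d(\var(P_i))$. By Theorem \ref{main}, it embeds in an ultraproduct as in (3).
\end{proof}

Each $U_i(K_i)$ is nilpotent. What is missing is thus an amenability estimate for connected unipotent groups which depends on the law but not on the dimension.

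\section{Saturation, linearity}

Recall that $G$ is \textit{uniformly amenable} if, for every finite $A\subseteq G$ and every $\varepsilon>0$, there is a finite set $V$ with $|AV|<(1+\varepsilon)|V|$ whose size is bounded in terms of $|A|$ and $\varepsilon$. Question 6 of \cite{OP} asks whether amenable pseudofinite groups have this property. The answer comes from the locally finite pseudofinite fields, whose existence goes back to J. Ax \cite{Ax}.

\begin{proposition}\label{amen}
There is an infinite simple pseudofinite group which is locally finite and satisfies no nontrivial law. It is amenable but not uniformly amenable.
\end{proposition}

\begin{proof}
Let $m_j$ be the product of the first $j$ primes and $E=\bigcup_j\F_{2^{m_j}}$. The field $E$ is perfect, and its absolute Galois group is $\prod_\ell\ell\Z_\ell\cong\widehat\Z$. As an infinite algebraic extension of a finite field, it is pseudo-algebraically closed \cite[Corollary 11.2.4]{FJ}. By Ax's theorem, $E$ is pseudofinite. Hence so is the simple locally finite group $G=SL_2(E)$.

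The group $G$ contains infinitely many nonisomorphic finite simple groups, so it satisfies no nontrivial law, by Theorem \ref{length}(1). Its ultrapowers over $\mathbb N$ therefore contain a nonabelian free group. But the ultrapowers of a uniformly amenable group are amenable \cite{K}.
\end{proof}

\begin{remark}
This group contains no free subsemigroup of rank $2$, and it is not nilpotent-by-(uniformly locally finite). So saturation cannot be dropped from \cite[Theorem 4.1]{OP}. It also has to be added to Corollary 6.4 of the arXiv version of \cite{OP}, which concerns simple pseudofinite groups.
\end{remark}

Question 2 of \cite{OP} asks whether a pseudofinite linear group of degree $n$ is pseudo-(finite and linear of degree $n$). The obstruction is that a single sentence can force two different characteristics in all its finite models.

\begin{proposition}\label{linear}
There is an ultraproduct of finite metabelian groups which embeds in $GL_3(\mathbb C)$ and which is not pseudo-(finite and linear of degree $n$) for any $n$.
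\end{proposition}

\begin{proof}
Choose increasing sequences of primes $p_j\equiv3\pmod4$ and $\ell_j\equiv5\pmod8$. Let $K_1$ and $K_2$ be the ultraproducts of the fields $\F_{p_j}$ and $\F_{\ell_j}$. Writing $\Aff(K)=K\rtimes K^\times$, put
$$
G=\Aff(K_1)\times\Aff(K_2)=\prod\nolimits_{\mathbb N}^{\U}\bigl(\Aff(\F_{p_j})\times\Aff(\F_{\ell_j})\bigr).
$$
Both fields have characteristic zero and cardinality $2^{\aleph_0}$, so they embed in $\mathbb C$. Thus $G$ is isomorphic to the group of complex matrices
$$
\begin{pmatrix}s&0&x\\0&t&y\\0&0&1\end{pmatrix},\qquad s\in K_1^\times,\ x\in K_1,\ t\in K_2^\times,\ y\in K_2 .
$$

For an element $a$ of a group, let $V_a$ consist of $1$ and the conjugates of $a$. Let $\varphi(a)$ say that $a\neq1$, that $V_a$ is an abelian subgroup, and that every commutator commutes with $a$. For $i\geq1$ let $\varepsilon_i(a)$ be the formula
$$
\exists g\ \bigl([g^{2^i},a]=1\ \wedge\ [g^{2^{i-1}},a]\neq1\bigr).
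$$
Let $\sigma_n$ say that there are $a$ and $b$ with $|V_a|>n+1$, $|V_b|>n+1$ and
$$
\varphi(a)\wedge\varepsilon_1(a)\wedge\neg\varepsilon_2(a)\wedge\varphi(b)\wedge\varepsilon_2(b)\wedge\neg\varepsilon_3(b).
$$
Then $G\models\sigma_n$, as witnessed by a nontrivial translation in each factor. It suffices to show that no finite model $H$ of $\sigma_n$ is linear of degree $n$.

Suppose that $H\models\varphi(a)$. The group $A=H/C_H(V_a)$ is abelian, and it acts faithfully and transitively on $V_a\setminus\{1\}$. So it acts regularly. Hence $V_a$ is elementary abelian of some prime power order $q_a$, and $|A|=q_a-1$. As $A$ is abelian and acts irreducibly, it is cyclic. The formula $\varepsilon_i(a)$ says that $A$ has an element of order $2^i$, that is, that $2^i$ divides $q_a-1$.

If $a$ and $b$ witness $\sigma_n$ in $H$, we get $q_a\equiv3\pmod4$ and $q_b\equiv5\pmod8$. The prime dividing $q_b$ is congruent to $5$ modulo $8$, so all its powers are congruent to $1$ modulo $4$. Therefore $q_a$ and $q_b$ are powers of different primes.

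Now assume that $H\leq GL_n(L)$, with $L$ algebraically closed. One of $V_a$ and $V_b$ has order invertible in $L$. Call it $V$, let $q$ be its order, and let $A=H/C_H(V)$. Then $V$ is diagonalizable, some nontrivial character of $V$ occurs in $L^n$, and $A$ permutes the characters which occur. For $1\neq\alpha\in A$, the endomorphism $\alpha-1$ of $V$ is injective, hence surjective. So $\alpha$ fixes no nontrivial character. At least $|A|=q-1$ characters therefore occur, which contradicts $q>n+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \textit{The elementary theory of finite fields}, Ann. of Math. 88 (1968), 239--271.

\bibitem{CPSK} E. Cline, B. Parshall, L. Scott and W. van der Kallen, \textit{Rational and generic cohomology}, Invent. Math. 39 (1977), 143--163.

\bibitem{CM} Y. de Cornulier and A. Mann, \textit{Some residually finite groups satisfying laws}, in Geometric group theory, Trends Math., Birkh\"auser, 2007, 45--50.

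\bibitem{FJ} M. Fried and M. Jarden, \textit{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem{FLP} F. Fumagalli, F. Leinen and O. Puglisi, \textit{An upper bound for the nonsolvable length of a finite group in terms of its shortest law}, arXiv:2101.09119.

\bibitem{H} G. Higman, \textit{Suzuki $2$-groups}, Illinois J. Math. 7 (1963), 79--96.

\bibitem{J} G. A. Jones, \textit{Varieties and simple groups}, J. Austral. Math. Soc. 17 (1974), 163--173.

\bibitem{K} G. Keller, \textit{Amenable groups and varieties of groups}, Illinois J. Math. 16 (1972), 257--269.

\bibitem{L} M. Lazard, \textit{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 101--190.

\bibitem{LP} F. Leinen and O. Puglisi, \textit{Fitting height and lengths of laws in finite solvable groups}, arXiv:2304.04466.

\bibitem{N} H. Neumann, \textit{Varieties of groups}, Springer, 1967.

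\bibitem{No} M. V. Nori, \textit{On subgroups of $GL_n(\F_p)$}, Invent. Math. 88 (1987), 257--275.

\bibitem{OaP} S. Oates and M. B. Powell, \textit{Identical relations in finite groups}, J. Algebra 1 (1964), 11--39.

\bibitem{OP} A. Ould Houcine and F. Point, \textit{Alternatives for pseudofinite groups}, J. Group Theory 16 (2013); arXiv:1205.3533. Numbering follows the arXiv version.

\bibitem{T} J. Tits, \textit{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\bibitem{Z1} E. I. Zelmanov, \textit{Solution of the restricted Burnside problem for groups of odd exponent}, Math. USSR-Izv. 36 (1991), 41--60.

\bibitem{Z2} E. I. Zelmanov, \textit{Solution of the restricted Burnside problem for $2$-groups}, Math. USSR-Sb. 72 (1992), 543--565.

\end{thebibliography}

\end{document}
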